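# Rim surgery on symplectic surfaces of arbitrary self-intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rim surgery and twist rim surgery were known to change the smooth type of a symplectic surface Σ of genus g ≥ 1 when Σ·Σ ≥ 2 − 2g. We remove the hypothesis on Σ·Σ, answering a question of Mark. The proof embeds the exterior of Σ in a closed symplectic manifold in which the rim tori survive. We also prove a topological triviality theorem that holds for every surgery knot. In particular, every connected symplectic surface of positive genus with cyclic complement group in a closed simply connected symplectic 4-manifold has infinitely many exotic copies.

## 1. Introduction

Let X be a closed, connected, oriented smooth 4-manifold, and let Σ ⊂ X be a closed, connected, oriented smooth surface of genus g. Write M = X − int νΣ for its exterior and μ for its meridian.

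A simple closed curve α ⊂ Σ has a *rim torus* T_α ⊂ ∂M, the union of the meridians over α. A *push-off* of α is a section of T_α → α. Any two push-offs differ by a power of μ.

A push-off s identifies a neighbourhood of α in (X, Σ) with S¹ × (B³, I), so that s = S¹ × pt. Replace I by an arc K₊ knotted in the shape of a knot K. The resulting surface **Σ(s,K)** ⊂ X is the Fintushel–Stern rim surgery on Σ. Kim's m-twist rim surgery, relative to a reference push-off α′, is the case s = α′μ^{−m} [Ki, Lemma 2.4].

Call α *rim-essential* if T_α has infinite order in H₂(M). When b₁(X) = 0, this just means that α is nonseparating (see §2). We write Δ_K for the symmetrized Alexander polynomial, with Δ_K(1) = 1.

### Previous results

*Smooth type.*

- Fintushel and Stern [FS1] showed that rim surgery gives infinitely many exotic copies of a symplectic surface of positive genus with simply connected complement and Σ·Σ ≥ 0.
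- Kim [Ki, Theorem 3.4] treated twist rim surgery and finite cyclic complement groups, again for Σ·Σ ≥ 0. This covers plane curves of degree at least 3. Degree 2 was later settled by other methods [Mi, CO].
- Mark [Ma, Theorem 1.1] used Heegaard Floer theory to extend the Fintushel–Stern theorem to Σ·Σ ≥ 2 − 2g. He observed that there are symplectic surfaces violating this bound, and asked whether rim surgery changes their smooth embedding.

To my knowledge, Mark's bound has not been improved. The later results [Ha, Theorem B(a)] and [BS, Theorem A] assume Σ·Σ ≥ 0.

*Topological type.*

- Kim [Ki, Theorem 4.5] proved that the surgered pair is homeomorphic to the original when π₁M = ℤ/d, d ≡ ±1 mod m, and K is a ribbon knot whose d-fold branched cover is a homology sphere.
- Kim and Ruberman [KR1] extended this to all K and all m prime to d. In [KR2] they treated other good groups, for slice knots K.
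- Conway and Powell [CP] treated infinite cyclic groups.
- For arbitrary groups, Hayden [Ha] treated surfaces obtained by resolving a cusp. Juhász, Miller and Zemke [JMZ] treated curves α bounding a locally flat disc D in the complement. Their proof uses a thickening D × I with ∂D × I ⊂ Σ, so the disc must be correctly framed.

### New results

**Theorem A.** *Let Σ be a symplectic surface in a closed symplectic 4-manifold X, with any self-intersection and any complement group. Let α ⊂ Σ be rim-essential, and let s, s′ be push-offs of α.*

1. *If (X, Σ(s,K)) and (X, Σ(s′,J)) are diffeomorphic, then Δ_K = Δ_J.*
2. *If b₁(X) = 0 and Δ_K ≠ 1, then Σ(s,K) is not symplectic for any symplectic form on X.*

The next theorem has no symplectic hypothesis. "Good" is meant in the sense of Freedman [FQ]. Finite groups and solvable groups are good.

**Theorem B.** *Suppose that μ is a power of s in π₁M, based at a point of T_α. Let K be any knot.*

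1. *The exteriors of Σ(s,K) and Σ are topologically s-cobordant rel boundary.*
2. *If π₁M is good, then (X, Σ(s,K)) and (X, Σ) are homeomorphic. If also π₁X = 1, the surfaces are topologically ambiently isotopic.*
3. *Suppose s = α′μ^{±1}, where α′ is a push-off that bounds a locally flat embedded disc in M, with any framing. Then the surfaces are topologically ambiently isotopic, whatever π₁M and π₁X are.*

The hypothesis of Theorem B holds for m-twist rim surgery if α′ is null-homotopic in M and either m = ±1 or μ has finite order prime to m. Remark 5.1 shows that it is necessary when K is nontrivial and π₁M is residually finite.

**Corollary C.** *Let Σ be a symplectic surface of positive genus in a closed symplectic 4-manifold X with b₁(X) = 0. Assume one of the following.*

- *(i) π₁X = 1 and π₁M is cyclic.*
- *(ii) π₁X = 1, π₁M is good, and some nonseparating curve has a push-off that is null-homotopic in M.*
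- *(iii) Some nonseparating curve has a push-off that bounds a locally flat embedded disc in M.*

*Then there are surfaces Σ_K, one for each knot K, all topologically ambiently isotopic to Σ. The diffeomorphism type of (X, Σ_K) determines Δ_K, and Σ_K is not symplectic if Δ_K ≠ 1.*

### Method

We use only Seiberg–Witten invariants of closed manifolds. In §2 we define an invariant of Σ as a greatest common divisor over all suitable closed manifolds containing M. The use of unique factorization follows Sunukjian [Su]; compare the invariant Ω of [JMZ].

The main step, in §3, shows that this invariant is nonzero. We raise Σ·Σ to zero by *inserting* a wedge into a local moment polygon, the opposite of an almost toric blow-up [Sy]. This creates a conical singularity along a rim torus. We replace the singularity by an elliptic Lefschetz fibration, in the spirit of Ding and Geiges [DG]. The result is symplectic only after a perturbation that gives the rim torus positive area.

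Theorem B refines the surgery-theoretic approach of [KR1]. We localize the problem to a submanifold with free fundamental group.

## 2. An invariant of surfaces

### The collapse map

Let E_K = B³ − int νK₊ be the knot exterior, and let E_O = B³ − int νI ≅ S¹ × D². There is a standard map c: (B³, K₊) → (B³, I) with these properties:

- it is the identity on ∂B³;
- it restricts to a diffeomorphism νK₊ → νI;
- it restricts to a degree one homology equivalence E_K → E_O that preserves meridians and longitudes.

Put Q = S¹ × E_O ≅ T² × D² and Q_K = S¹ × E_K. Let M₀ be the closure of M − Q. The exteriors of Σ and Σ(s,K) are

M = M₀ ∪ Q and M_K = M₀ ∪ Q_K.

Extend id × c by the identity to a map ĉ: X → X. It is homotopic to the identity, because B³ is convex. It restricts to a homology equivalence M_K → M that identifies the boundaries.

Define the *rim lattice*

R = ker(H₂(M) → H₂(X)) / torsion.

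The map ĉ identifies the rim lattices of Σ(s,K) and Σ. In the exact sequence

H₃(X) → H₃(X, M) ≅ H₁(Σ) → H₂(M) → H₂(X),  (1)

the class [α] maps to [T_α]. If b₁(X) = 0, then H₃(X) = 0 and R ≅ H₁(Σ).

The group ring ℤ[R] is a unique factorization domain. We write its monomials as e^r, put t_α = e^{[T_α]}, and write ≐ for equality up to a unit.

### Two facts from gauge theory

Let Z be a closed oriented smooth 4-manifold with b⁺ ≥ 2. For κ ∈ H₂(Z)/torsion, let sw_Z(κ) be the sum of the integer invariants SW_Z(𝔰) over the spin^c structures with PD c₁(𝔰) = κ modulo torsion. This function has finite support and is well defined up to an overall sign.

**Knot surgery formula.** *Let T ⊂ Z be a torus of square zero and of infinite order in homology. Form Z_K by replacing T × D² with S¹ × E_K, matching the longitude of K with ∂D². Write Δ_K(t) = ∑ a_j t^j. Then, under the natural identification of homology groups,*

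sw_{Z_K}(κ) = ± ∑_j a_j sw_Z(κ − 2j[T]).  (2)

This is due to Fintushel and Stern [FS2]. In this generality it follows from Taubes' gluing theorem [T2] and the Meng–Taubes theorem [MT]; see [FS3].

**Taubes' theorem** [T1]. *Let (Z, ω) be closed and symplectic, with b⁺ ≥ 2 and canonical spin^c structure 𝔰₀. Then SW_Z(𝔰₀) = ±1. If 0 ≠ a ∈ H²(Z;ℤ) and SW_Z(𝔰₀ + a) ≠ 0, then a·[ω] > 0.*

### The invariant

A *closure* of M is a closed, connected, oriented smooth 4-manifold Z with b⁺ ≥ 2, together with a smooth embedding M ⊂ Z for which R → H₂(Z)/torsion is injective. The embedding need not preserve orientation. For a closure Z and a class κ ∈ H₂(Z)/torsion, put

P_{Z,κ} = ∑_{r∈R} sw_Z(κ + 2r) e^r ∈ ℤ[R].

**Definition.** 𝒟(Σ) ∈ ℤ[R] is the greatest common divisor of all the P_{Z,κ}. It is 0 if none of them is nonzero.

A diffeomorphism of pairs can be isotoped to preserve tubular neighbourhoods. It then identifies the rim lattices and the closures, and so preserves 𝒟 up to a unit.

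**Lemma 2.1.** *If α is rim-essential, then 𝒟(Σ(s,K)) ≐ Δ_K(t_α) 𝒟(Σ).*

*Proof.* Let Z be a closure of M. Replacing Q by Q_K gives a manifold Z_K ⊃ M_K. The collapse Z_K → Z is a degree one homology equivalence, so Z_K is a closure of M_K. Every closure of M_K arises in this way, since the replacement can be reversed.

The replacement is knot surgery on the core torus of Q. This torus is homologous to T_α, so it has infinite order in H₂(Z). By (2), P_{Z_K,κ} = ±Δ_K(t_α) P_{Z,κ} for every κ. Now take greatest common divisors. ∎

**Lemma 2.2.** *Suppose that 𝒟(Σ) ≠ 0 and α is rim-essential. If (X, Σ(s,K)) and (X, Σ(s′,J)) are diffeomorphic, then Δ_K = Δ_J.*

*Proof.* By Lemma 2.1, some automorphism of R takes Δ_K(t_α)𝒟(Σ) to an associate of Δ_J(t_α)𝒟(Σ). Write t_α = u^k, where u = e^v with v primitive and k ≥ 1.

Let p ∈ ℤ[u^{±1}] be a prime that is not an associate of an integer. It remains prime in ℤ[R]. For 0 ≠ P ∈ ℤ[R], let n_p(P) count, with multiplicity, the prime factors of P that lie in the Aut(R)-orbit of p up to units. This count is additive and Aut(R)-invariant. Cancelling n_p(𝒟(Σ)) gives

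n_p(Δ_K(u^k)) = n_p(Δ_J(u^k)).

Up to units, the only elements of the orbit of p that lie in ℤ[u^{±1}] are p(u) and p(u^{−1}). These occur with equal multiplicity in a symmetric polynomial. Hence p has the same multiplicity in Δ_K(u^k) and in Δ_J(u^k).

Neither polynomial has an integer prime factor, since both equal 1 at u = 1. So they are associates, and the normalization gives Δ_K = Δ_J. ∎

## 3. A symplectic closure

**Proposition 3.1.** *Let Σ be a symplectic surface in a closed symplectic 4-manifold (X, ω), and let α be rim-essential. Then there are a closure Z, a class κ, and a primitive element v ∈ R proportional to [T_α], such that*

P_{Z,κ} ∈ ±1 + u ℤ[u], where u = e^v.

*In particular, 𝒟(Σ) ≠ 0.*

The proof occupies this section.

### Step 0. Reduction to negative square

Blow up symplectically at points of Σ, using small balls inside νΣ. The exterior of the proper transform contains M. By (1), this inclusion identifies the rim lattices. So a closure for the proper transform is also a closure for Σ, with the same polynomials.

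We may therefore assume that Σ·Σ = −n with n > 0.

### Step 1. Inserting a wedge

By the symplectic neighbourhood theorem, for small δ > 0 the curve α has a neighbourhood

B = {(x, y, z) ∈ ℝ × ℝ/ℤ × ℂ : |x| ≤ δ, π|z|² ≤ 2δ}

with the product symplectic form, in which Σ = {z = 0} and α = {x = 0, z = 0}. Put

h = π|z|² − δ and θ = (arg z)/2π ∈ ℝ/ℤ.

Then ω = dx∧dy + dh∧dθ where z ≠ 0. Choose νΣ so that B is its restriction to the annulus |x| ≤ δ. All the modifications below leave M and ω|_M unchanged.

Let Θ = {x = 0, h ≤ 0} ⊂ B. This is a closed solid torus bounded by a rim torus. Consider the open set

U = {(x, y, z) ∈ ℝ × ℝ/ℤ × ℂ : h < 0, −δ < x < δ − nh},

with the product symplectic form, and the diffeomorphism

G(x, y, z) = (x + nh, y, e^{−2πiny} z).

Where z ≠ 0, the map G preserves the 1-form λ = x dy + h dθ, because

(x + nh) dy + h (dθ − n dy) = λ.

Hence G preserves ω = dλ there, and everywhere by continuity.

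Form X° by gluing U to X − Θ as follows:

- glue U ∩ {x < 0} to {−δ < x < 0, h < 0} ⊂ B by the identity;
- glue U ∩ {x > −nh} to {0 < x < δ, h < 0} ⊂ B by G.

In other words, we delete the torus ∂Θ, cut along int Θ, and insert the wedge {0 ≤ x ≤ −nh}. The result is a symplectic manifold with one end, where ∂Θ used to be.

The surface Σ − α and the annulus U ∩ {z = 0} together form a closed symplectic surface Σ′ ⊂ X° of genus g.

*Claim: Σ′·Σ′ = 0.* Take a generic normal section of Σ that equals the constant 1 over |x| ≤ δ. Its zeros have total sign −n. In the coordinates of U, this section is 1 for x < 0 and e^{2πiny} for x > nδ. Extend it over the inserted annulus as

(1 − τ) + τ e^{2πiny}, where τ = x/(nδ).

There are n new zeros, at τ = 1/2 and e^{2πiny} = −1. At each of them the derivatives in τ and y are −2 and −πin, which form a positive basis of ℂ. So Σ′·Σ′ = −n + n = 0.

### Step 2. Filling the end

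Near the end, the coordinates (x, h) define a fibration over a punctured disc. Its fibres are Lagrangian tori with coordinates (y, θ). The map G preserves the orientation dy∧dθ of the fibres. Orient the base so that the total space has its symplectic orientation.

The form λ and its Liouville field x∂_x + h∂_h are globally defined near the end. The flow lines project to the rays of the punctured disc. Choose a small circle meeting each ray once and transversely, and let Y be the torus bundle over it. The flow identifies a neighbourhood of the end with

(0,1] × Y, with ω = d(ρλ₀),

where ρ ∈ (0,1] and λ₀ = λ|_Y. This neighbourhood is disjoint from M and from Σ′.

Every element of SL₂(ℤ) is a product of right-handed Dehn twists, since the two standard generating twists satisfy (ab)⁶ = 1. So there is a genus one Lefschetz fibration q: L → D over a disc, with irreducible fibres, whose oriented boundary is the torus bundle Y.

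Replace (0, ½] × Y by L. This gives a closed oriented manifold X′. The map q extends over

L⁺ = L ∪ ([½, 1] × Y),

with base a larger disc D⁺.

Choose a 2-form β ≥ 0 on D⁺ that is positive on D and vanishes near ∂D⁺. Choose a function χ(ρ) that vanishes to infinite order at ρ = ½, has χ′ > 0 for ρ > ½, and equals ρ near 1. Extend χλ₀ by zero over L. Define a closed 2-form Ω on X′ by

Ω = q\*β + d(χλ₀) on L⁺, and Ω = ω elsewhere.

The form d(χλ₀) vanishes on the fibres, so q\*β ∧ d(χλ₀) = 0. On (½, 1] × Y we therefore have

Ω² = 2χχ′ dρ∧λ₀∧dλ₀ = (χχ′/ρ) ω² > 0.

Thus Ω is symplectic on X′ − L, and Ω = q\*β on L.

### Step 3. Summing along Σ′

Choose a Kähler surface V with b⁺ = 3 that contains a genus g curve S of square zero with simply connected complement:

- for g = 1, take a fibre of an elliptic K3 surface with a section;
- for g ≥ 2, take a smooth genus g curve in a K3 surface and blow up 2g − 2 of its points.

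In both cases a sphere meets S transversely once, which kills the meridian.

Rescale so that S and Σ′ have equal area, and form the symplectic sum [Go]

Z = X′ #_{Σ′=S} V.

This construction is local near Σ′, where Ω is symplectic. It yields a closed 2-form on Z, still called Ω, such that

Ω|_M = ω,  Ω|_L = q\*β,  Ω² > 0 on Z − L.  (3)

*Claim: Z is a closure of M.* The classes in H₂(V) orthogonal to S come from V − νS, and they contain a positive definite subspace of rank 2. So b⁺(Z) ≥ 2.

Next consider C′ = X′ − int(M ∪ νΣ′), for a thin neighbourhood νΣ′. It is the union of two pieces:

- an interval times the normal circle bundle of Σ − {|x| < δ};
- a genus one Lefschetz fibration over a disc. The disc is the (x,h)-rectangle with the wedge inserted, the puncture filled, and a thin strip along the bottom edge removed.

The second piece is obtained from its restriction to a collar of the bottom edge by attaching one 2-handle for each critical point. So C′ is obtained from I × ∂νΣ′ by attaching 2-handles. It follows that

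C = Z − int M = C′ ∪ (V − int νS)

is simply connected. Hence H₃(Z, M) ≅ H₃(C, ∂C) ≅ H¹(C) = 0, and H₂(M) → H₂(Z) is injective. This proves the claim.

A regular fibre F of L is isotopic in Z to T_α. So [F] = ±[T_α] is nonzero in H₂(Z;ℝ). Also, by (3),

⟨[Ω], r⟩ = 0 for all r ∈ R,  (4)

because r is represented by a cycle in M that bounds in X.

### Step 4. Symplectic forms on Z

**Lemma 3.2.** *There is a spin^c structure 𝔰₀ on Z with the following property. For every ξ ∈ H²(Z;ℝ) with ⟨ξ, F⟩ > 0 and all sufficiently small ε > 0, the class [Ω] + εξ contains a symplectic form with canonical spin^c structure 𝔰₀.*

*Proof.* Fix oriented complex charts in which q = z₁² + z₂² at the critical points. Call a closed 2-form η on Z *admissible* if

- it is positive on the fibres of L away from the critical points, and
- near each critical point it is a positive constant multiple of the standard Kähler form.

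The admissible forms make up a convex set.

Every ξ with ⟨ξ, F⟩ > 0 has an admissible representative. This is the Thurston–Gompf construction [GS, proof of Theorem 10.2.18], which we recall. Let ζ represent ξ. Each fibre of L has a neighbourhood carrying a closed form η_i with the two properties above. The fibres are irreducible, so after rescaling we may write η_i = ζ + dγ_i on that neighbourhood. Choose finitely many subordinate cutoff functions f_i ≥ 0 on D⁺ that sum to 1 near D, with only one of them nonzero near each critical value. Then

η = ζ + d(∑ (f_i∘q) γ_i)

is admissible.

Now let η be admissible. We check that

(Ω + εη)² = Ω² + 2ε Ω∧η + ε²η²

is positive for small ε > 0. Fix a volume form, and regard 4-forms as functions.

1. Let O be a union of small open balls about the critical points. On O, the form Ω = q\*β is a semipositive (1,1)-form and η is Kähler. So the square is positive for every ε > 0.
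2. On the compact set L − O, we have Ω∧η = q\*β∧η > 0. So Ω∧η is bounded below by a positive constant on an open neighbourhood O′ of L − O. Since Ω² ≥ 0, the square is positive on O′ for small ε.
3. On the compact set Z − (O ∪ O′), we have Ω² > 0 by (3). So the square is positive there for small ε.

These estimates are uniform as η ranges over the segment joining two admissible forms. Hence all the resulting symplectic forms are deformation equivalent, and they have the same canonical spin^c structure. ∎

### Step 5. Applying Taubes' theorem

Put κ = PD c₁(𝔰₀). For r ∈ R, the number sw_Z(κ + 2r) is the sum of SW_Z(𝔰₀ + a) over the classes a with PD a = r modulo torsion. By (4), each such class satisfies

a·([Ω] + εξ) = ε⟨ξ, r⟩.

If r = 0, Taubes' theorem shows that only a = 0 contributes. So sw_Z(κ) = ±1.

If r ≠ 0 and sw_Z(κ + 2r) ≠ 0, the same theorem gives ⟨ξ, r⟩ > 0 for *every* ξ with ⟨ξ, F⟩ > 0. This forces r to be a positive real multiple of [F].

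Taking v to be the primitive element of R on the ray through [F] proves Proposition 3.1. ∎

## 4. Proof of Theorem A

Part 1 follows from Proposition 3.1 and Lemma 2.2. For part 2 we compute the invariant exactly.

**Proposition 4.1.** *If Σ is symplectic of positive genus and b₁(X) = 0, then 𝒟(Σ) ≐ 1.*

*Proof.* Here R = H₁(Σ). Choose simple closed curves α₁, α₂ that meet transversely once. Their classes are part of a basis of R.

By Proposition 3.1, for i = 1, 2 the element 𝒟(Σ) divides a Laurent polynomial in t_{α_i} alone that has a coefficient ±1. A common divisor of nonzero Laurent polynomials in two different variables is an associate of an integer. That integer divides ±1. ∎

By Lemma 2.1, we get 𝒟(Σ(s,K)) ≐ Δ_K(t_α). If Δ_K ≠ 1, this is not a unit. If Σ(s,K) were symplectic for some form on X, Proposition 4.1 applied to it would give a contradiction. ∎

## 5. Proof of Theorem B

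Suppose that μ = s^j in π₁M.

### Step 1. Localization

The piece Q ≅ T_α × I × I is a collar in M of a neighbourhood of T_α in ∂M. So there is a homeomorphism M ≅ M₀ that carries this neighbourhood to Q ∩ M₀ = T_α × I.

The class μs^{−j} is primitive on T_α. Represent it by a simple closed curve a in the middle torus of Q ∩ M₀. This curve is null-homotopic in M₀, so it bounds a generic properly immersed disc there.

Let H ⊂ M₀ be a regular neighbourhood of the disc, meeting ∂M₀ in a thin solid torus around a. Put

N = Q ∪ H and N_K = Q_K ∪ H.

The map ĉ restricts to a map f: N_K → N that is a homeomorphism on boundaries.

The manifold N is homotopy equivalent to the wedge of T² ∪_a D² with one circle for each double point. Hence:

- Π = π₁N = ⟨s⟩ ∗ π₁H is a free group;
- H₂(N; ℤ/2) = ℤ/2, generated by [T_α];
- [T_α] is represented by an element σ ∈ π₂N, and w₂(σ) = 0 because T_α·T_α = 0.

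### Step 2. The map f is a homotopy equivalence

By van Kampen's theorem,

π₁N_K = ((⟨s⟩ × π₁E_K) / ⟨⟨μs^{−j}⟩⟩) ∗ π₁H.

In the first factor μ is central. The conjugates of μ generate π₁E_K, so this factor is abelian. It is therefore the infinite cyclic group ⟨s⟩. Thus f is an isomorphism on π₁.

Let p: E_O → S¹ be the projection taking μ to the generator. The preimage of Q_K in the universal cover of N_K is a disjoint union of copies of

{(w, e, τ) ∈ S¹ × E_K × ℝ : w·p(c(e))^j = exp(2πiτ)} ≅ E_K × ℝ.

The same description holds for Q. In these coordinates f lifts to c × id: E_K × ℝ → E_O × ℝ, which is a homology equivalence.

On H, the map f is the identity. By Mayer–Vietoris, f induces a homology isomorphism of universal covers. So f is a homotopy equivalence. It is simple because the Whitehead group of a free group vanishes.

### Step 3. The normal invariant

We use two standard facts about topological normal invariants rel boundary of a compact oriented 4-manifold N.

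- A normal invariant is trivial if and only if its signature difference and its Kervaire class vanish. The Kervaire class lies in H²(N, ∂N; ℤ/2) ≅ H₂(N; ℤ/2). See [KT].
- For σ ∈ π₂N, let ψ_σ be the Novikov pinch map N → N ∨ S⁴ → N. Here S⁴ is mapped by the generator of π₄(S²) followed by σ. The map ψ_σ is a self-homotopy equivalence, equals the identity outside a ball, and induces the identity on homology. Composing with it changes the Kervaire class by (1 + w₂(σ))[σ]. See [CH] and [KT, Theorem 18].

In our case H₂(N; ℤ/2) is generated by σ, and w₂(σ) = 0. So one of f and ψ_σ∘f has zero Kervaire class. Call this map f′. It is a homotopy equivalence, so its signature difference is also zero.

Hence there is a normal bordism W → N × I, rel boundary, from f′ to the identity of N.

### Step 4. The s-cobordism

This bordism has a surgery obstruction in L₅(ℤ[Π]). Since Π is free, this group is the direct sum of one copy of L₅(ℤ[ℤ]) ≅ L₄(ℤ) ≅ ℤ for each free generator [Ca].

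Each summand is generated by the obstruction of the normal map S¹ × |E₈| → S¹ × S⁴, where |E₈| is Freedman's closed E₈-manifold. Sum copies of this map, with either orientation, into the identity of N × I along circles representing the generators (compare [FQ, §11.6]). This realizes any element of L₅(ℤ[Π]) by a normal bordism from the identity to itself.

Stacking a suitable such bordism on W makes the obstruction zero. Five-dimensional surgery, which needs no hypothesis on Π, then turns W → N × I into a homotopy equivalence. Now W is an s-cobordism rel boundary from N_K to N.

Glue W to the product cobordism on the closure of M − N. By the sum theorem for Whitehead torsion, the result W_M is an s-cobordism rel boundary from M_K to M. This proves part 1.

### Step 5. Homeomorphism and isotopy

Suppose π₁M is good. Then W_M is a product [FQ, Theorem 7.1A]. This gives a homeomorphism M_K → M that agrees with ĉ on the boundary. The map W_M → M × I shows that it is homotopic rel boundary to f′ ∪ id.

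Extend it by ĉ over the tubular neighbourhoods, to get a homeomorphism

Φ: (X, Σ(s,K)) → (X, Σ).

The map Φ is homotopic to ĉ, or to ĉ followed by a pinch map. So it acts trivially on H_\*(X). If X is simply connected, Φ is isotopic to the identity by the theorem of Perron and Quinn [Pe, Qu, GGHKP]. This proves part 2.

For part 3, take a = α′ and let H ≅ D² × D² be a normal neighbourhood of the locally flat disc [FQ, §9.3]. Steps 1–4 apply unchanged, and now Π ≅ ℤ is good. So W itself is a product.

We obtain a homeomorphism (X, Σ(s,K)) → (X, Σ) supported in (S¹ × B³) ∪ H. The attaching circle a meets each sphere pt × S² transversely once. So (S¹ × B³) ∪ H is a 4-ball, whatever the framing of H. By the Alexander trick, the homeomorphism is isotopic to the identity. ∎

**Remark 5.1 (sharpness).** Suppose K is nontrivial and μ is not a power of s. Let A be the image of π₁T_α in π₁M. Let Γ be the quotient of ⟨s⟩ × π₁E_K by the normal closure of ker(π₁T_α → A). Then Γ has abelianization A, and π₁M_K = π₁M ∗_A Γ. The surjection π₁M_K → π₁M abelianizes Γ.

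Killing s in Γ gives either π₁E_K or π₁E_K/⟨⟨μ^k⟩⟩ with k ≥ 2. These groups are nonabelian, by Dehn's lemma and the solution of the Smith conjecture respectively. So the surjection is not injective. A finitely generated residually finite group is Hopfian. Hence, if π₁M is residually finite, the two exteriors have non-isomorphic fundamental groups.

## 6. Consequences

*Proof of Corollary C.* In case (i), μ generates π₁M. So every curve has a null-homotopic push-off, and (i) is a special case of (ii).

In cases (ii) and (iii), let α′ be the given push-off and set Σ_K = Σ(α′μ, K). Theorem B gives the topological isotopy. The curve is rim-essential because b₁(X) = 0, so Theorem A gives the remaining assertions. ∎

**Minimal examples beyond Mark's bound.** In the elliptic surface E(n), with n ≥ 2, symplectically resolve the union of a section and g ≥ 1 fibres. The resulting surface has genus g and square 2g − n. Its complement is simply connected, because it meets a nodal fibre transversely once. For n > 4g − 2 it violates the bound Σ·Σ ≥ 2 − 2g. Corollary C(i) gives it infinitely many exotic copies for every n.

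**Plane curves.** Consider Kim's twist rim surgeries on a smooth plane curve of degree d ≥ 3. Surfaces coming from knots with different Alexander polynomials remain smoothly inequivalent after blowing up *any* number of points on them. This is Theorem A applied to the proper transform. Mark's bound allows at most 2d² − 3d points.

**Smoothings of a node.** Let X be a smooth projective surface with b₁ = 0. Let Σ be a smooth curve obtained by smoothing an irreducible curve that has a node. Near the node, Σ = {zw = ε} with ε > 0. The vanishing cycle is nonseparating, and it bounds the embedded disc {w = z̄, |z|² ≤ ε}, whose interior misses Σ. By Corollary C(iii), Σ has infinitely many exotic copies, with no condition on its self-intersection or its complement group.
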